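# ON A MULTIVARIATE VERSION OF BENNETT'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

*Summary:* We study the largest possible tail probability of a degenerate $U$-statistic of order $k$ whose kernel has supremum norm at most 1 and $L_2$-norm at most $\sigma$. Its logarithm is determined up to constant factors for all sample sizes, variances and levels. This is a Bennett-type inequality, and it gains a logarithmic factor over the bounds of Arcones–Giné and Major. Whenever the probability tends to zero subexponentially in the sample size, we also find the exact asymptotics of its logarithm. Major's theorem gives this only in the Gaussian zone. The results rest on a Sanov-type estimate which is uniform in the kernel. It is proved by means of a finite de Finetti theorem adapted to canonical kernels.

## 1. Introduction.

Let $\xi_1,\dots,\xi_n$ be independent random variables with a common distribution $\mu$ on a measurable space $(X,\mathcal X)$. For a measurable function $f$ of $k\le n$ variables put
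$$
U_n(f)=\frac{(n-k)!}{n!}\sum f(\xi_{j_1},\dots,\xi_{j_k}), \tag{1.1}
$$
where the sum runs over all $k$-tuples of distinct indices. The kernel $f$ is called canonical, and $U_n(f)$ degenerate, if the $\mu$-integral of $f$ in each single variable vanishes identically. For $0<\sigma\le1$ let $\mathcal C_k(\sigma)$ be the class of all pairs $(\mu,f)$, on arbitrary spaces, such that $f$ is canonical and
$$
\sup|f|\le1,\qquad \int f^2\,d\mu^k\le\sigma^2. \tag{1.2}
$$
The best tail bound valid under these conditions is
$$
P^*=P^*(n,\sigma,u)=\sup_{\mathcal C_k(\sigma)}P\big(n^{k/2}U_n(f)\ge u\big),\qquad 0<u\le n^{k/2}.
$$
Two-sided tails are at most $2P^*$. Throughout, $C$ and $c$ denote positive constants depending only on $k$, the notation $a\asymp b$ means $cb\le a\le Cb$, and
$$
w=un^{-k/2}\sigma^{-(k+1)}.
$$

Arcones and Giné [3] showed that $P^*\le C\exp\{-c\min((u/\sigma)^{2/k},(\sqrt n\,u)^{2/(k+1)})\}$. Major [16] proved that
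$$
P^*\le C\exp\left\{-\frac{(u/\sigma)^{2/k}}{2(1+Cw^{1/k})}\right\}\qquad\text{if } w\le1. \tag{1.3}
$$
(His normalization differs from ours by a factor $1+O(1/n)$, which affects only the constants.) The exponent in (1.3) is asymptotically exact as $w\to0$. For fixed $w$ it gives only the order of magnitude, and for large $w$ even the order is left open in [16]. For instance, if $k=2$, the upper bound there has exponent $n^{1/3}u^{2/3}$, while the example quoted there has exponent $n^{1/3}u^{2/3}\log w$.

Giné, Latała and Zinn [12], Houdré and Reynaud-Bouret [14] and Adamczak [1] proved inequalities involving finer norms of the kernel, and [2] contains their Poisson analogues. Under (1.2) they provide neither the logarithmic factor nor the exact constant. Bonnet and Gusakova [5] obtained logarithmic gains for Poisson $U$-statistics under other hypotheses. Deviation principles such as [11] treat one fixed kernel.

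Our first result gives the order of $\log P^*$ without any restriction. Put
$$
z=un^{-k/2}\log(1+w^{1/k}),\qquad \Psi=\max\big(z,z^{2/(k+1)}\big),\qquad \mathcal E=n\Psi+\log\Big(2+\frac u\sigma\Big).
$$

**Theorem 1.** *For all $n\ge k\ge1$, $0<\sigma\le1$ and $0<u\le n^{k/2}$*
$$
e^{-C\mathcal E}\le P^*(n,\sigma,u)\le Ce^{-c\mathcal E}. \tag{1.4}
$$
*In particular, $P^*\le C\exp\{-c[\sqrt n\,u\log(1+w^{1/k})]^{2/(k+1)}\}$.*

For $k=1$ the last bound is Bennett's inequality up to constants. For $k=2$ the right power of the logarithm in the question above turns out to be $2/3$.

To describe the exact exponent let $\psi(b)=(1+b)\log(1+b)-b$, and define
$$
\Lambda_k(w)=\inf\Big\{\frac{\alpha^2}2+\frac{\theta\psi(b)}k:\ \alpha,b\ge0,\ 0\le\theta\le1,\ \alpha^{k-1}\big(\alpha\sqrt{1-\theta}+\theta b\big)\ge w\Big\}. \tag{1.5}
$$
For $k=1$ this is Bennett's function $\psi(w)$. The following theorem is our main result.

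**Theorem 2.** *Let $k\ge2$, and let $(n,\sigma,u)$ run through a sequence along which $u/\sigma\to\infty$ and $\log P^*=o(n)$. Put $Y=\sqrt n\,u$, $L=\log\frac1{n\sigma^2}$ and $\omega=Y^{2/(k-1)}/\max(L,1)$.*

*(a) If $\omega\to\infty$, then*
$$
-\log P^*\sim n\sigma^2\Lambda_k(w). \tag{1.6}
$$

*(b) If $\omega$ is bounded, then $-\log P^*\sim2\log(u/\sigma)$ for $Y\le1$, while for $Y\ge1$*
$$
-\log P^*\sim\min_{j=1,2,\dots}\Big\{jL+\frac12\Big(\frac Y{kj}\Big)^{2/(k-1)}\Big\}. \tag{1.7}
$$

By Theorem 1 the two hypotheses say only that $P^*$ tends to zero, and does so subexponentially in $n$. If $n\sigma^2$ is bounded away from zero, we are always in case (a).

*Remark.* We show in the Appendix that for $k\ge2$
$$
\Lambda_k(w)=\frac{w^{2/k}}2\Big(1-\frac{w^{2/k}}{18(k-1)}+O(w^{3/k})\Big)\qquad\text{as } w\to0, \tag{1.8}
$$
$$
\Lambda_k(w)\sim\Big(\frac{k+1}{2(k-1)}\Big)^{\frac{k-1}{k+1}}\Big(\frac{w\log w}k\Big)^{\frac2{k+1}}\qquad\text{as } w\to\infty. \tag{1.9}
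$$
Since $n\sigma^2w^{2/k}=(u/\sigma)^{2/k}$, the first term of (1.8) agrees with (1.3). But for a small fixed $w$ and $\sigma\to0$ the true relative correction is of order $w^{2/k}$, and not $w^{1/k}$.

Both theorems come from a result about individual kernels. Let $H(\nu|\mu)$ denote relative entropy. For $t\ge1$ and $\rho>0$ put
$$
q_f(t)=\inf\{y:\ P(U_n(f)>y)\le e^{-t}\},\qquad M_f(\rho)=\sup\Big\{\int f\,d\nu^k:\ H(\nu|\mu)\le\rho\Big\}.
$$
Let $q^*(n,\sigma,t)$ and $V(\sigma,\rho)$ be the suprema of these two quantities over $\mathcal C_k(\sigma)$. We shall always write
$$
\rho=\frac tn,\quad \bar\rho=\min(\rho,1),\quad \ell=\log\Big(1+\frac{\sqrt\rho}\sigma\Big),\quad \beta=\beta(\rho)=\bar\rho^{(k-1)/2}\,\frac\rho\ell,\quad N=\frac t{1+\ell}.
$$

**Theorem 3.** *For all $(\mu,f)\in\mathcal C_k(\sigma)$, $n\ge k$, $t\ge1$ and $0<\varepsilon\le1$*
$$
(1-\varepsilon)M_f(\rho)-\frac{C\beta}{\sqrt{\varepsilon N}}\le q_f(t)\le(1+\varepsilon)M_f(\rho)+\frac{C\beta\sqrt{1+\rho}}{\sqrt{\varepsilon N}}. \tag{1.10}
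$$

We shall see that $V\asymp\min(\beta,1)$. Hence $q^*=(1+O(N^{-1/3}))V$ if $t\le n$ and $N\ge1$. The next theorem removes the condition $t\le n$. Let $m_k(\theta)$ be the supremum of $P(Z_1+\dots+Z_k\ge1)$ over iid. non-negative variables with mean at most $\theta$.

**Theorem 4.** *(a) Along every sequence with $N\to\infty$ we have $q^*(n,\sigma,t)\sim V(\sigma,t/n)$.*

*(b) If $\rho\to\infty$, then $V(\sigma,\rho)\sim m_k(\rho/\log\sigma^{-2})$, uniformly in $\sigma$.*

Łuczak, Mieczkowska and Šileikis [15] conjectured that $m_k(\theta)=\max\{1-(1-\theta)^k,(k\theta)^k\}$ for $\theta\le1/k$. This was known for $k\le2$, and they proved it for $k=3$. For general $k$ see the recent preprint [8]. We do not use these results.

Some questions remain open. We do not determine the pre-exponential factor, and for very small $w$ the error term of (1.3) is better than ours. If $\log(1/\sigma)$ is at least of order $t$, and $t$ is at least of order $n$, we obtain only the order of magnitude. For fixed $\sigma$ and $\rho$ the value of $V$ is left in variational form.

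Section 2 describes the method and states three propositions. Two of them are proved in Section 3. Sections 4–7 contain the proofs of Theorems 3, 1, 4 and 2, in this order. The third proposition is proved in the Appendix.

## 2. The idea of the proof.

Condition the sample on the event $\{U_n(f)>y\}$, as Csiszár [9] did for convex sets of empirical measures. If this event has probability greater than $e^{-t}$, we get an exchangeable law $Q$ with density at most $e^t$ with respect to $\mu^n$. Writing $Q_j$ for its $j$-dimensional marginal we have $\int f\,dQ_k>y$.

After conditioning on a suitable small part of the sample, the next few coordinates are almost independent, and their common law $\nu$ has entropy not much larger than $t/n$. This is the chain rule argument known from correlation rounding [17] and from finite de Finetti theorems, see [4] and the references there. The aim, a mean-field variational formula, is the same as in [7].

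That argument alone does not suffice here. For $\rho\le\sigma^2$ it replaces $\int f\,dQ_k$ by $\int f\,d\nu^k$ with an error of order $\sigma\sqrt{\rho/n}$, and for $k\ge3$ this can be much larger than the main term $\sigma\rho^{k/2}$. The following proposition uses the canonical property to gain a small factor from each of $k-1$ variables. Put
$$
s^2=s(\rho)^2=\frac\rho{\log(1+\rho/\sigma^2)}.
$$

**Proposition A.** *Let $(\mu,f)\in\mathcal C_k(\sigma)$, $t\ge1$, and let $m$ be an integer with $1\le m\le n/(4k)$. Let $Q$ be an exchangeable law on $X^{n'}$, $n'\ge n/2$, whose density with respect to $\mu^{n'}$ is at most $e^t$. Put $\nu=Q_1$ and $\delta=H(Q_{km+1}|\nu\otimes Q_{km})$. Then*
$$
\Big|\int f\,dQ_k-\int f\,d\nu^k\Big|\le C\sqrt\delta\,s\,\Big(\bar\rho+\frac1m\Big)^{(k-1)/2}. \tag{2.1}
$$

Applied with $m$ of order $1/\bar\rho$ this leads to Theorem 3. After that the main task is to estimate $V$.

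**Proposition B.** *For all $\rho>0$ and $0<\sigma\le1$ we have $c\min(\beta,1)\le V(\sigma,\rho)\le C\beta$.*

For $k\ge2$ and $r>0$ put
$$
v_k(r)=\sup\Big\{\alpha^{k-1}\big(\alpha\sqrt{1-\theta}+\theta b\big):\ \alpha,b\ge0,\ 0\le\theta\le1,\ \frac{\alpha^2}2+\frac{\theta\psi(b)}k\le r\Big\}.
$$
Multiplying $\alpha$ by $\sqrt\tau$, respectively dividing $\alpha$ and $b$ by $\tau$, we see that
$$
\tau^{(k-1)/2}v_k(r)\le v_k(\tau r)\le\tau^kv_k(r)\qquad\text{for }\tau\ge1. \tag{2.2}
$$
Thus $v_k$ is an increasing bijection of $(0,\infty)$, and $\Lambda_k$ is its inverse.

**Proposition C.** *If $k\ge2$ and $\rho\to0$, then $V(\sigma,\rho)\sim\sigma^{k+1}v_k(\rho/\sigma^2)$, uniformly in $0<\sigma\le1$.*

The nearly extremal measure $\nu$ combines a Gaussian shift of size $\sigma\alpha$ with an excess of points in a rare set of measure $\theta\sigma^2/k$, on which its density is $1+b$. In case (b) of Theorem 2 only a bounded number $j$ of sample points fall in the rare set. This case needs a separate argument.

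Symmetrizing $f$ preserves the class $\mathcal C_k(\sigma)$ and changes neither $U_n(f)$ nor $\int f\,d\nu^k$. So we may assume that $f$ is symmetric whenever convenient. In proving asymptotic statements we pass to subsequences freely.

## 3. The proof of Propositions A and B.

We use the following standard facts about relative entropy, see e.g. [6]. It is convex, it satisfies the chain rule, and it does not increase under measurable maps. For an exchangeable law $Q$ on $X^n$ we have $H(Q_j|\mu^j)\le H(Q|\mu^n)/\lfloor n/j\rfloor$. Moreover, with $H=H(\pi|\pi')$,
$$
\int g\,d\pi\le H+\log\int e^g\,d\pi',\qquad \int\big(\sqrt{d\pi}-\sqrt{d\pi'}\big)^2\le H,\qquad \int|d\pi-d\pi'|\le\sqrt{2H}. \tag{3.1}
$$
The second relation and the Schwarz inequality give
$$
\Big|\int g\,d\pi-\int g\,d\pi'\Big|\le\sqrt H\,\big(\|g\|_{L_2(\pi)}+\|g\|_{L_2(\pi')}\big). \tag{3.2}
$$
Now let $\pi'=\mu^k$. Apply the first relation to $g=f^2\log(1+\rho/\sigma^2)$ and to $g=a|f|$, $a>0$. Since $e^{av}\le1+v(e^a-1)$ and $e^{av}\le1+av+v^2(e^a-1-a)$ for $0\le v\le1$, we get
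$$
\int f^2d\pi\le\Big(1+\frac H\rho\Big)s^2,\qquad \int|f|\,d\pi\le\sigma+\frac{H+\sigma^2(e^a-1-a)}a. \tag{3.3}
$$
The definition of $\ell$ gives
$$
\sigma e^{\ell/2}=\frac{\sqrt\rho}{2\sinh(\ell/2)}\le\frac{\sqrt\rho}\ell. \tag{3.4}
$$
Take $a=\ell$ in (3.3), and use $e^a-1-a\le(e^a-1)^2/2$. This yields
$$
\int|f|\,d\pi\le C\beta\qquad\text{if }\rho\ge1\text{ and }H(\pi|\mu^k)\le2k\rho. \tag{3.5}
$$

For $\tau\ge1$ we have
$$
M_f(\tau\rho)\le\tau^kM_f(\rho),\qquad s(\tau\rho)\le\sqrt\tau\,s(\rho),\qquad\beta(\tau\rho)\ge\sqrt\tau\,\beta(\rho). \tag{3.6}
$$
The last two relations are elementary. For the first, replace $\nu$ by $\mu+(\nu-\mu)/\tau$. This divides the entropy by at least $\tau$, and since $f$ is canonical, it divides $\int f\,d\nu^k$ by exactly $\tau^k$.

Finally, symmetrization and the Khintchine–Kahane inequality (see [10]) imply that for independent bounded random vectors $Z_i$ in a Euclidean space and $p\ge1$
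$$
\Big\|\,\big|\textstyle\sum_i(Z_i-EZ_i)\big|^2\Big\|_p\le8p\,\Big\|\textstyle\sum_i|Z_i|^2\Big\|_p. \tag{3.7}
$$

*Proof of Proposition A.* Put $\bar n=\lfloor n/(4k)\rfloor\ge n/(8k)$. Call a random array $(\zeta_{i,j})$, $1\le i\le k$, $1\le j\le2\bar n$, admissible if its law has density at most $e^{kt}$ with respect to $\mu^{2k\bar n}$ and is invariant under permutations within each row separately. Let $D_a$ be the average of $f(\zeta_{1,j_1},\dots,\zeta_{k,j_k})$ over the indices with $j_a=1$ and $1\le j_i\le m$ for $i\ne a$. We first show that every admissible array satisfies
$$
ED_a^2\le Cs^2(\bar\rho+1/m)^{k-1}. \tag{3.8}
$$

For $T\subset\{1,\dots,k\}\setminus\{a\}$ let $c_T$ be the expected product of two values of $f$ whose indices differ exactly in the rows of $T$. Then
$$
ED_a^2=\sum_T(1-1/m)^{|T|}\,m^{-(k-1-|T|)}\,c_T,
$$
and $|c_T|\le c_\emptyset$ by the Schwarz inequality. Hence it suffices to prove that $|c_T|\le C\rho^ds^2$, where $d=|T|$.

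For $j\le\bar n$ let $G_j$ be the average of $f$ over the indices with $j_i=j$ for $i\notin T$ and $1\le j_i\le\bar n$ for $i\in T$. Define $G_j'$ in the same way with $\bar n<j_i\le2\bar n$ for $i\in T$. By the invariance of the array $c_T=EG_1G_1'$, and
$$
|c_T|\le EG_1^2=EW,\qquad\text{where } W=\frac1{\bar n}\sum_{j\le\bar n}G_j^2.
$$
The density bound gives $EW\le(EW^t)^{1/t}\le e^k\|W\|_t$. Here and in the next paragraph norms are taken with respect to the product measure.

Apply (3.7) with $p=t$ to the vector $(G_j)_{j\le\bar n}$, successively in each row of $T$ and conditionally on the other rows. The summands are centred because $f$ is canonical. After each step the summation index becomes a new coordinate index of the vector. We obtain
$$
\|W\|_t\le(8t)^d\,\bar n^{-2d-1}\Big\|\sum f^2\Big\|_t,
$$
where the sum is over all $j\le\bar n$ and $j_i\le\bar n$, $i\in T$. As in Hoeffding [13], group the terms according to the residues $j_i-j$ modulo $\bar n$. Each of the $\bar n^d$ groups is distributed as a sum $\Sigma$ of $\bar n$ independent copies of $f^2(\xi_1,\dots,\xi_k)$. With $\lambda=\log(1+\rho/\sigma^2)$ we have $Ee^{\lambda\Sigma}\le e^{\bar n\rho}\le e^t$. Since $\Sigma^t\le(t/e\lambda)^te^{\lambda\Sigma}$, it follows that $\|\Sigma\|_t\le t/\lambda=ns^2$. Thus $\|W\|_t\le C\rho^ds^2$, and (3.8) is proved.

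For $0\le a\le k-1$ define an array $\mathcal A_a$ as follows. Its first $a$ rows have law $Q_{2\bar n}$ and are independent of each other and of the remaining rows. The remaining rows have joint law $Q_{2\bar n(k-a)}$. These arrays are admissible, and under $\mathcal A_a$ each of $D_1,\dots,D_k$ has expectation $\int f\,d(\nu^a\otimes Q_{k-a})$.

Compare the joint laws of the entries occurring in $D_a$ under $\mathcal A_{a-1}$ and $\mathcal A_a$. Their relative entropy is $H(Q_{(k-a)m+1}|\nu\otimes Q_{(k-a)m})\le\delta$. By (3.2) and (3.8) the two expectations of $D_a$ differ by at most the right-hand side of (2.1). Summing over $a=1,\dots,k-1$ completes the proof. ∎

*Proof of Proposition B.* For $\rho\ge1$ the upper bound follows from (3.5). Let $\rho\le1$, $H(\nu|\mu)\le\rho$ and $h=d\nu/d\mu-1$. Then $\int\psi(h)\,d\mu\le\rho$, $\|h\|_1\le\sqrt{2\rho}$, and
$$
\int f\,d\nu^k=\int f(x_1,\dots,x_k)\,h(x_1)\cdots h(x_k)\,d\mu^k. \tag{3.9}
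$$
The function $\psi(b)/b^2=\int_0^1\frac{1-v}{1+vb}\,dv$ is decreasing on $[-1,\infty)$, and $\psi(b)\ge\frac b2\log(1+b)$ for $b\ge0$. Therefore, with $b_0=e^{\ell/k}$,
$$
\int_{h\le b_0}h^2\,d\mu\le3\rho b_0,\qquad\int_{h>b_0}h\,d\mu\le\frac{2k\rho}\ell. \tag{3.10}
$$
The part of (3.9) where all $h(x_i)\le b_0$ is at most $\sigma(3\rho b_0)^{k/2}\le C\beta$, by the Schwarz inequality and (3.4). The rest is at most $k(2k\rho/\ell)(2\rho)^{(k-1)/2}\le C\beta$.

For the lower bound let $X=\{-1,0,1\}\times\{-1,1\}$, with coordinates $g$ and $\chi$. Let them be independent and symmetric under $\mu$, with $\mu(g\ne0)=\sigma^2$. Take $f=g(x_1)\chi(x_2)\cdots\chi(x_k)$.

Let the coordinates be independent under $\nu$ too. Give $\chi$ mean $\sqrt{\bar\rho/2}$, which costs entropy at most $\rho/2$. Mix the law of $g$ with the point mass at 1, giving the latter weight $a=\frac18\min(\rho/\ell,1)$. This costs entropy at most
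$$
a^2+a\log(1+2a/\sigma^2)\le2a\log(1+2a/\sigma^2)\le4a\ell\le\rho/2,
$$
because $\rho/(\ell\sigma^2)=(e^\ell-1)^2/\ell\le e^{2\ell}-1$. Hence $V\ge a(\bar\rho/2)^{(k-1)/2}$. This is at least $c\min(\beta,1)$, since $\rho/\ell\le1/\log2$ for $\rho\le1$. ∎

For the last kernel $P(U_n(f)=1)\ge(\sigma^2/4)^n$. Taking for $\nu$ the point mass at $(1,1)$ we also see that
$$
P^*\ge(\sigma^2/4)^n,\qquad\text{and}\qquad q^*=V=1\ \text{ if }\rho>\log(4/\sigma^2). \tag{3.11}
$$

## 4. The proof of Theorem 3.

Put $\Delta=\bar\rho^{(k-1)/2}s/\sqrt n$. Considering the cases $\rho\le\sigma^2$ and $\rho>\sigma^2$ separately we get
$$
\frac{\Delta^2}{\beta^2}=\frac{\ell^2}{t\log(1+\rho/\sigma^2)}\le\frac2N.
$$
By Proposition B also $0\le M_f(\rho)/t\le C\beta/\sqrt N$. So, after rescaling $\varepsilon$, it is enough to prove that for $0<\varepsilon\le1/4$
$$
\Big(1-C\varepsilon-\frac Ct\Big)M_f(\rho)-\frac{C\Delta}{\sqrt\varepsilon}\le q_f(t)\le\Big(1+C\varepsilon+\frac Ct\Big)M_f(\rho)+C\Delta\sqrt{\frac{1+\rho}\varepsilon}. \tag{4.1}
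$$

*The upper bound.* Let $y<q_f(t)$, and let $Q$ be the law of the sample conditioned on $U_n(f)>y$. It is exchangeable, its density is at most $e^t$, and $y<\int f\,dQ_k$. If $n<4k$, then (3.3) gives $y\le Cs\le C\Delta$. So let $n\ge4k$.

Let $Q^{(j)}$ be the conditional law under $Q$ of the last $n-j$ coordinates, given the first $j$. It is defined by a ratio of densities, and it is exchangeable. Let $\nu_j$ be its one-dimensional marginal, and put $d_j=E_QH(\nu_j|\mu)$. The chain rule and exchangeability give
$$
\sum_{j=0}^{n-1}d_j\le t,\qquad d_{j+i}-d_j=E_QH\big(Q^{(j)}_{i+1}\,\big|\,\nu_j\otimes Q^{(j)}_i\big)\ge0.
$$
In particular $d_j$ is non-decreasing, so $d_j\le2\rho$ for $j\le n/2$.

Let $1\le m\le n/(4k)$ and $J=\lceil\varepsilon n/(km)\rceil$. Then $Jkm\le n/2$. Hence one of the numbers $j=0,km,\dots,(J-1)km$ satisfies
$$
j<\varepsilon n,\qquad d_{j+km}-d_j\le\frac{2\rho}J\le\frac{2km\rho}{\varepsilon n}. \tag{4.2}
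$$
We use this with $m=\lceil1/(8k\rho)\rceil$, which is allowed because $1/(8k\rho)\le n/(8k)\le\lfloor n/(4k)\rfloor$. Then $1/m\le8k\bar\rho$, and the quantity $\delta$ of Proposition A belonging to $Q^{(j)}$ satisfies $E_Q\delta\le C(1+\rho)/(\varepsilon n)$.

Let $g_j$ be the density of $Q_j$, and put $Z=\max(0,-\log g_j)$ and $\tau=1+Z/t$. Since $Q(Z>v)\le e^{-v}$, we have $E_Q\tau^k\le1+C/t$. The density of $Q^{(j)}$ is at most $e^{\tau t}$, and therefore $H(\nu_j|\mu)\le\tau\rho/(1-\varepsilon)$. Proposition A with $\tau t$ in place of $t$, together with (3.6), yields
$$
\int f\,dQ^{(j)}_k\le\Big(\frac\tau{1-\varepsilon}\Big)^kM_f(\rho)+C\tau^{k/2}\sqrt{n\delta}\,\Delta.
$$
The expectation of the left-hand side is $\int f\,dQ_k>y$. Taking expectations, and using the Schwarz inequality in the last term, we get the upper bound in (4.1).

*The lower bound.* Let $f$ be symmetric and $H(\nu'|\mu)\le\rho$. Put $\tau=\max(0,1-\varepsilon-1/t)$ and $\nu=\tau\nu'+(1-\tau)\mu$. Then $H(\nu|\mu)\le\tau\rho$ and $\int f\,d\nu^k=\tau^k\int f\,d\nu'^k$.

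Let $f_j$ be the $\nu$-integral of $f$ in its last $k-j$ variables, and let $g=d\nu/d\mu$. In each of these variables $g$ can be replaced by $g-1=(\sqrt g-1)(\sqrt g+1)$. Thus (3.1) and the Schwarz inequality give $f_j^2\le(2\rho)^{k-j}\int f^2\,d(\nu+\mu)^{k-j}$. We also have $f_j^2\le\int f^2d\nu^{k-j}$. By (3.3) it follows that $\int f_j^2\,d\nu^j\le C\bar\rho^{k-j}s^2$. Since $1/n\le\bar\rho$, the variance formula for $U$-statistics gives
$$
\operatorname{Var}_{\nu^n}U_n(f)\le C\sum_{j=1}^kn^{-j}\bar\rho^{k-j}s^2\le C\Delta^2.
$$
Hence the event $B=\{U_n(f)>\int f\,d\nu^k-C\Delta/\sqrt\varepsilon\}$ satisfies $\nu^n(B)\ge1-\varepsilon$.

If $\tau=0$, then $\mu^n(B)\ge3/4>e^{-t}$. If $\tau>0$, then
$$
(1-\varepsilon)\log\frac1{\mu^n(B)}\le H(\nu^n|\mu^n)+\log2\le\tau t+\log2<(1-\varepsilon)t.
$$
In both cases $q_f(t)\ge\int f\,d\nu^k-C\Delta/\sqrt\varepsilon$. Taking the supremum over $\nu'$ we obtain the lower bound in (4.1). ∎

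## 5. The proof of Theorem 1.

Put $y=un^{-k/2}\le1$ and $\ell'=\log(1+w^{1/k})$. We first check that
$$
\beta(\Psi)\asymp y. \tag{5.1}
$$
Indeed, $\beta(\Psi)=y\ell'/\log(1+\sqrt\Psi/\sigma)$, and $\sqrt\Psi/\sigma\ge(w\ell')^{1/(k+1)}$ with equality if $z\le1$. If $w\le1$, then $z\le1$ and $\sqrt\Psi/\sigma\asymp w^{1/k}$. If $w>1$, then $cw^{1/(k+1)}\le\sqrt\Psi/\sigma\le w^{2/k}$. (For $z>1$ use $\sqrt z\le w^{1/k}$ and $1/\sigma\le(w\ell')^{1/(k+1)}\le w^{1/k}$.) In both cases $\log(1+\sqrt\Psi/\sigma)\asymp\ell'$, which proves (5.1).

*The upper bound.* By orthogonality $EU_n(f)^2\le\sigma^2/\binom nk$, so
$$
P^*\le k^k(\sigma/u)^2. \tag{5.2}
$$
We claim that $q_f(t)\le C\beta$ for all $t\ge1$.

If $\rho\ge1$, apply (3.5) to the marginal $Q_k$ of the conditioned law of Section 4. If $\rho\le1$ and $N\ge1/2$, apply Theorem 3 and Proposition B. If $\rho\le1$ and $N<1/2$, then $t<\ell$, and Chebyshev's inequality and (3.4) give
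$$
q_f(t)\le C\sigma n^{-k/2}e^{t/2}\le C\rho^{k/2}\sigma e^{\ell/2}\le C\beta.
$$

Now take $t=c_0n\Psi$ with a small $c_0=c_0(k)$. If $t\ge1$, the claim, (3.6) and (5.1) show that $q_f(t)<y$. Hence $P^*\le e^{1-c_0n\Psi}$ in all cases. The geometric mean of this bound and $\min(1,k^k\sigma^2/u^2)$ gives the upper bound in (1.4).

*The lower bound.* Suppose first that $Y=\sqrt n\,u\ge1$. Take $t=K\mathcal E$ with a large $K=K(k)$. Since $1/(\sqrt n\sigma)\le u/\sigma$, we have $\ell\le\log(1+\sqrt t)+t/K$. Thus $N$ can be made as large as we wish by the choice of $K$. Also $\beta\ge c\sqrt K\,y$, by (3.6) and (5.1).

If $\beta\le1$, then Theorem 3 and Proposition B give $q^*\ge c\beta>y$, so $P^*\ge e^{-t}$. If $\beta>1$, then $\rho\ge\ell$. This forces $\rho\ge1/4$, and then $\rho\ge c\log(4/\sigma^2)$. So $P^*\ge e^{-Ct}$ by (3.11).

Next let $Y<1$ and $u\ge\sigma$. Multiplying kernels by $Y$ shows that
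$$
P^*(n,\sigma,u)\ge P^*(n,\sigma/Y,n^{-1/2}). \tag{5.3}
$$
The parameters on the right have the same ratio $u/\sigma$. For them the value of $Y$ is 1, that of $w$ is $(u/\sigma)^{k+1}$, and that of $\mathcal E$ is at most $C\log(2+u/\sigma)$. So the previous case applies.

Finally, if $u<\sigma$, then $P^*(n,\sigma,u)\ge P^*(n,\sigma,\sigma)\ge c$, because $n\Psi\le1$ for $u=\sigma$. ∎

## 6. The proof of Theorem 4.

By (3.11) we may assume that $\rho\le\log(4/\sigma^2)$. Then $\rho\le4\ell$. Hence $V\asymp\beta$, and $N\to\infty$ implies $n\to\infty$. Theorem 3 gives $q^*\ge(1-o(1))V$, and it proves (a) if $\rho$ is bounded.

Let now $\rho\to\infty$ and $N\to\infty$. Put $L_0=\log\sigma^{-2}\to\infty$ and $\theta=\rho/L_0\le2$. It is enough to show that
$$
V\ge(1-o(1))m_k(\theta),\qquad q^*\le(1+o(1))m_k(\theta). \tag{6.1}
$$
This also proves (b), since there we are free to choose $n$ so large that $N\to\infty$. We shall use that $m_k(\tau\theta)\le\tau^km_k(\theta)$ for $\tau\ge1$. To see this, replace each variable by zero with probability $1-1/\tau$.

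Let $\pi$ be a law on $[0,\infty)$ with mean at most $(\rho-\log2)/L_0$. On $[0,\infty)\times\{-1,1\}$ put $\mu(da,\pm1)=\frac12e^{-L_0a}\pi(da)$, and place the remaining mass at an extra point. Let $f$ be the product of the $k$ signs if $a_1+\dots+a_k\ge1$. Let it be zero otherwise, and also if some argument is the extra point. Then $(\mu,f)\in\mathcal C_k(\sigma)$, and $\nu=\pi\otimes\delta_1$ has entropy at most $\rho$. This gives the first relation of (6.1).

For the second relation we bound $\int|f|\,dQ_k$ for the law $Q$ of Section 4. If $\theta\to0$, then (3.3) with $a=L_0$ gives the bound
$$
\sigma+\frac{t/\lfloor n/k\rfloor+1}{L_0}\sim k\theta\sim1-(1-\theta)^k\le m_k(\theta).
$$

So let $\theta$ be bounded away from zero. Fix $\varepsilon\le1/4$, and choose $j$ by (4.2) with $m=1$. Then
$$
I:=E_QH\big(Q_k^{(j)}\big|\nu_j^k\big)=\sum_{i<k}(d_{j+i}-d_j)\le\frac{C\rho}{\varepsilon n}=o(L_0).
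$$
Put $g=\max(1,d\nu_j/d\mu)$, and $a_i=L_0^{-1}\log g(\xi_i)$ for $i>j$. (Take $g=1$ where $\nu_j$ is undefined.) Let $B$ be the event that $|f(\xi_{j+1},\dots,\xi_{j+k})|>\varepsilon$ and $a_{j+1}+\dots+a_{j+k}<1-\varepsilon$. Given the first $j$ coordinates, its $\nu_j^k$-measure is at most $e^{(1-\varepsilon)L_0}\sigma^2\varepsilon^{-2}=\varepsilon^{-2}e^{-\varepsilon L_0}$. By (3.1),
$$
\varepsilon L_0\,Q(B)\le I+\log(1+\varepsilon^{-2}),
$$
so $Q(B)\to0$.

Since $\int g\,d\mu\le2$, the product $\prod_{i>j}g(\xi_i)$ has $\mu^n$-expectation at most $2^n$. Hence it exceeds $e^{t+n}$ with $Q$-probability at most $(2/e)^n$. Outside this event the numbers $a_i$, $i>j$, have average at most $\theta'=(\rho+1)/((1-\varepsilon)L_0)$.

Given their unordered collection, $(a_{j+1},\dots,a_{j+k})$ is a sample from it without replacement. Its law is within $k^2/(n-j)$ in total variation of that of a sample with replacement. Therefore
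$$
\int|f|\,dQ_k\le\varepsilon+m_k\Big(\frac{\theta'}{1-\varepsilon}\Big)+o(1)\le\varepsilon+(1-\varepsilon)^{-2k}m_k(\theta)+o(1).
$$
As $m_k(\theta)$ is bounded away from zero and $\varepsilon$ is arbitrary, (6.1) follows. ∎

## 7. The proof of Theorem 2.

By Theorem 1 the hypotheses imply $n\to\infty$, $\Psi\to0$ and $\log(u/\sigma)=o(n)$. Put $y=un^{-k/2}$, and note that $u/\sigma=Ye^{L/2}$ and $w=Ye^{(k+1)L/2}$.

*Proof of part (a).* Let $t_0=n\sigma^2\Lambda_k(w)$. By (1.8) and (1.9), $t_0\asymp n\Psi=o(n)$. If $w\le1$, then $t_0\asymp(u/\sigma)^{2/k}$. If $w>1$, then $t_0\asymp(Y\log(2+w))^{2/(k+1)}$, and $\omega\to\infty$ implies $\log(2+w)=o(Y^{2/(k-1)})$. In both cases $t_0/\log(2+w)\to\infty$.

Hence $N\to\infty$ for $t=\tau t_0$ with any fixed $\tau>0$. Theorem 4 and Proposition C give
$$
q^*(n,\sigma,\tau t_0)\sim\sigma^{k+1}v_k(\tau\Lambda_k(w)).
$$
For $\tau=1$ the right-hand side equals $y$. By (2.2), $q^*(n,\sigma,\tau t_0)$ is eventually greater than $y$ if $\tau>1$, and smaller than $y$ if $\tau<1$. This proves (1.6).

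*Proof of part (b).* Now $L\to\infty$. The case $Y\le1$ follows from (5.2), (5.3) and the case $Y=1$. So let $Y\ge1$, in which case $L=o(n)$.

It suffices to treat sequences for which $Y/L^{(k-1)/2}$ has a positive limit. Indeed, if the limit is zero, the right-hand side of (1.7) is asymptotic to $L$. The upper bound on $P^*$ then follows from (5.2), and the lower bound from monotonicity in $u$.

Thus $y$ is of order $n^{-1}(L/n)^{(k-1)/2}$. The minimum in (1.7) is of order $L$, and it is attained at a bounded $j$. In the rest of this section constants may depend on the sequence and on the number $\gamma$ fixed below.

Call a random variable negligible if, for all $\varepsilon,K>0$, its absolute value eventually exceeds $\varepsilon y$ with probability at most $e^{-KL}$. Theorem 3 with $\sigma=1$ and the last inequality of (3.1) show that
$$
q_g(t)\le(1+o(1))(2t/n)^{d/2}\qquad\text{if }t\to\infty,\ t=o(n), \tag{7.1}
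$$
uniformly over canonical kernels $g$ of order $d\ge1$ with $|g|\le1$. By the lower bound in Theorem 3, asymptotic equality holds for the product of $d$ symmetric signs.

*The lower bound on $P^*$.* Take the kernel (A2) of the Appendix with $\theta=1$. For fixed $j$, exactly $j$ sample points equal 0 with probability $e^{-jL(1+o(1))}$. Given this, the other points are independent symmetric signs, and
$$
U_n(f)=(1+o(1))\frac{kj}n\,U_{n-j}(x_1\cdots x_{k-1})+O(\sigma^2)\,U_{n-j}(x_1\cdots x_k).
$$
The second term is negligible by (7.1), since $\sigma^2=o(1/n)$. The first term exceeds $(1+\varepsilon)y$ with probability at least $\exp\{-(\frac12+o(1))((1+\varepsilon)Y/(kj))^{2/(k-1)}\}$. Letting $\varepsilon\to0$ gives the required bound.

*The upper bound on $P^*$.* Let $f$ be symmetric, fix $0<\gamma<1/4$, and put
$$
R=\Big\{x:\ \int f^2(x,\cdot)\,d\mu^{k-1}>e^{-\gamma L}\Big\},\qquad F=\Big(1-\sum_{i=1}^k1_R(x_i)\Big)f.
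$$
Then $n\mu(R)\le e^{-(1-\gamma)L}$ and $|F|\le k|f|$. Also $F=0$ when exactly one argument lies in $R$. Consequently
$$
\int F^2(x,\cdot)\,d\mu^{k-1}\le Ce^{-\gamma L}\qquad\text{for all }x. \tag{7.2}
$$
Let $\Pi$ be the operator which centres a kernel in each variable. Since $\Pi f=f$,
$$
U_n(f)=U_n(\Pi F)+kU_n\big(1_R(x_1)f\big)-kU_n\Big(\int_Rf(x,\cdot)\,\mu(dx)\Big). \tag{7.3}
$$
The last kernel is canonical of order $k-1$ and bounded by $\mu(R)=o(1/n)$. So the last term is negligible.

Next we show that the first term is negligible. Let $(\zeta_{i,j})$ be a $k\times n$ array of independent $\mu$-distributed variables. By the decoupling inequality [10, Theorem 3.1.1], the $L_p$-norm of a sum of the form (1.1) is at most a constant, depending only on $k$, times that of the same sum with $\xi_{j_i}$ replaced by $\zeta_{i,j_i}$. Applying then (3.7) in each row we get
$$
\|U_n(\Pi F)\|_{2L}^2\le C\Big(\frac Ln\Big)^k\Big\|n^{-k}\sum F^2(\zeta_{1,j_1},\dots,\zeta_{k,j_k})\Big\|_L. \tag{7.4}
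$$
Put $m=\min(n,\lfloor L^2\rfloor)$, so that $m/L\to\infty$. Take $\lfloor n/m\rfloor$ disjoint $k\times m$ blocks of the array, and let $\Sigma$ be the sum of $F^2$ over the tuples lying within a block. Averaging over permutations within the rows shows that the last norm in (7.4) is at most $2\|\Sigma\|_L/(nm^{k-1})$.

Call a tuple an edge if $F^2>e^{-\gamma L/2}$ at it. The non-edges of a block contribute at most $m^ke^{-\gamma L/2}$ to $\Sigma$, and $E\Sigma\le Cm^ke^{-L}$. The blocks are independent. So by Bernstein's inequality the total contribution of non-edges has $L$-th norm at most $Cm^k(e^{-L}+Le^{-\gamma L/2})=o(1)$.

For a given block let $J$ be the largest size of a family of edges which are either pairwise disjoint, or have one common vertex and are otherwise pairwise disjoint. We use the usual sunflower argument. A maximal disjoint family provides at most $kJ$ vertices that meet all edges. For each such vertex, a maximal family of the second kind provides at most $kJ$ other vertices that meet all edges through it. So the block has at most $k^2J^2m^{k-2}$ edges.

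A given tuple is an edge with probability at most $Ce^{-L/2}/n$. By (7.2), its conditional probability of being an edge, given one vertex, is at most $Ce^{-\gamma L/2}$. As $m\le L^2$, for large $L$ and all $j\ge1$
$$
P(J\ge j)\le2m^{kj}n^{-1}\big(Ce^{-\gamma L/2}\big)^j\le n^{-1}e^{-\gamma Lj/3}.
$$
Thus $Ee^{\gamma LJ/4}\le1+1/n$. The sum $\bar J$ of the numbers $J$ over all blocks therefore satisfies $Ee^{\gamma L\bar J/4}\le e$, and hence $\|\bar J\|_{2L}\le C$. The edges contribute at most $k^4m^{k-2}\bar J^2$ to $\Sigma$, so $\|\Sigma\|_L\le Cm^{k-2}$. By (7.4), $\|U_n(\Pi F)\|^2_{2L}\le Cy^2L/m=o(y^2)$. Markov's inequality now shows that $U_n(\Pi F)$ is negligible.

It remains to bound the middle term of (7.3). It vanishes if no sample point lies in $R$. The probability that at least $j_0$ points lie in $R$ is at most $e^{-(1-\gamma)j_0L}$, and this can be ignored for a large fixed $j_0$.

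Let $S$ be a set of $j$ indices, $1\le j<j_0$. If the sample points in $R$ are exactly those indexed by $S$, then the middle term equals
$$
T_S=k\,\frac{(n-k)!}{n!}\sum_{j_1\in S}f(\xi_{j_1},\dots,\xi_{j_k}),
$$
where the sum is over tuples of distinct indices. Condition on the $\xi_i$, $i\in S$, only, and sort the tuples by the number $d$ of their indices in $S$. This gives
$$
T_S=(1+o(1))\frac{kj}n\,U_{n-j}(g_1)+\sum_{d=2}^kO(n^{-d})\,U_{n-j}(g_d),
$$
where $g_d$ is canonical of order $k-d$ (a constant if $d=k$), and $|g_d|\le1$. By (7.1) the terms with $d\ge2$ are negligible. Applying (7.1) to $g_1$, we see that $T_S\ge(1-\varepsilon)y$ has conditional probability at most
$$
\exp\Big\{-\Big(\frac12-o(1)\Big)\Big(\frac{(1-2\varepsilon)Y}{kj}\Big)^{2/(k-1)}\Big\}.
$$
Multiply this by $\binom nj\mu(R)^j\le e^{-(1-\gamma)jL}$, sum over $j<j_0$, and let $\varepsilon$ and $\gamma$ tend to zero. All estimates were uniform in $(\mu,f)$, so (1.7) follows. ∎

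## Appendix. The proof of Proposition C.

*The expansions (1.8) and (1.9).* In the definition of $v_k(r)$ we may assume that the constraint is an equality. Write $\alpha^2=2(1-\eta)r$ and $\theta\psi(b)=k\eta r$ with $0\le\eta\le1$, and put $\lambda=\sqrt{2r}$. We use the standard bound $\psi^{-1}(v)\le\sqrt{2v}+v/3$, whose error is $O(v^{3/2})$ as $v\to0$. Together with the Schwarz inequality it gives
$$
\lambda^{-k}\alpha^{k-1}\big(\alpha\sqrt{1-\theta}+\theta b\big)\le(1-\eta)^{(k-1)/2}\Big(\sqrt{1+(k-1)\eta}+\frac{k\lambda\eta}6\Big).
$$
The function $(1-\eta)^{(k-1)/2}\sqrt{1+(k-1)\eta}$ is less than 1 on $(0,1]$, and it equals $1-\frac{k(k-1)}4\eta^2+O(\eta^3)$. So for small $\lambda$ the right-hand side is largest at some $\eta=O(\lambda)$, and its maximum is $1+\frac{k\lambda^2}{36(k-1)}+O(\lambda^3)$. The left-hand side attains this value, up to $O(\lambda^3)$, at $\eta=\frac\lambda{3(k-1)}$ and $\theta=\frac{k\eta}{1+(k-1)\eta}$. Thus
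$$
v_k(r)=(2r)^{k/2}\Big(1+\frac{kr}{18(k-1)}+O(r^{3/2})\Big)\qquad\text{as }r\to0. \tag{A1}
$$

As $r\to\infty$ we have $\alpha^k=O(r^{k/2})$. By convexity $\theta b\le\psi^{-1}(k\eta r)$, with equality for $\theta=1$. Moreover $\psi^{-1}(k\eta r)=(k\eta+o(1))r/\log r$ uniformly in $\eta$. The best choice is $\eta=2/(k+1)$, and it gives
$$
v_k(r)\sim\frac{2k}{k+1}\Big(\frac{2(k-1)}{k+1}\Big)^{(k-1)/2}\frac{r^{(k+1)/2}}{\log r}.
$$
Inverting these two relations we get (1.8) and (1.9).

*The upper bound in Proposition C.* Since $V\asymp\beta$ for $\rho\le1$, errors of size $o(\beta)$ may be ignored. Let $f$ be symmetric, and keep the notation of (3.9) and (3.10). Put $\gamma=\rho^{1/8}$ and $B=\{|h|>\gamma\}$. Then $\int_B|h|\,d\mu\le C\rho/\gamma$.

Consider first the part of (3.9) where at least two arguments lie in $B$. The region where, in addition, some $h(x_i)>b_0$ contributes at most $C(\rho/\ell)(\rho/\gamma)\rho^{(k-2)/2}=o(\beta)$. By (3.10) and (3.4) the remaining region contributes at most
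$$
C\min\big\{\gamma^{-2}\rho^{(k+2)/2},\ \sigma(\rho b_0)^{k/2}\big\}=C\beta\min\Big\{\rho^{1/4}\ell,\ \frac\ell{2\sinh(\ell/2)}\Big\}=o(\beta).
$$

For $x\in B$ let $\phi(x)\le1$ be the $L_2$-norm of $f(x,\cdot)$ on $(X\setminus B)^{k-1}$. Put
$$
\kappa=\int_B\phi^2\,d\mu,\qquad \theta=\frac{k\kappa}{\sigma^2}\le1,\qquad a^2=\int_{X\setminus B}h^2\,d\mu.
$$
The $L_2$-norm of $f$ on $(X\setminus B)^k$ is at most $\sigma\sqrt{1-\theta}$. So the part of (3.9) with at most one argument in $B$ is bounded by
$$
\sigma\sqrt{1-\theta}\,a^k+ka^{k-1}\int_B\phi|h|\,d\mu.
$$
Define $b\ge0$ by $\kappa\psi(b)=\int_B\psi(h)\,d\mu$, taking $b=0$ if $\kappa=0$, and put $\tau=\log(1+b)$. Young's inequality gives
$$
\tau\phi|h|\le\psi(|h|)+e^{\tau\phi}-1-\tau\phi\le\psi(h)+\phi^2(b-\tau).
$$
Since $\psi(b)+b-\tau=\tau b$, integration yields $\int_B\phi|h|\,d\mu\le\kappa b$. We also have $a^2/2+\kappa\psi(b)\le(1+\gamma)\rho$. Taking $\alpha=a/\sigma$ we conclude that
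$$
V\le\sigma^{k+1}v_k\big((1+\gamma)\rho/\sigma^2\big)+o(\beta).
$$
By (2.2) this is the required upper bound.

*The lower bound in Proposition C.* Suppose first that $\sigma\to0$. Let $(\alpha,\theta,b)$ satisfy the constraint in the definition of $v_k(\rho/\sigma^2)$, and put $a=\sigma\alpha$ and $\kappa=\theta\sigma^2/k$. Let $X=\{-1,0,1\}$, $\mu(0)=\kappa$ and $\mu(\pm1)=(1-\kappa)/2$. Define $g(0)=1$, $g(\pm1)=-\kappa/(1-\kappa)$, and
$$
f(x_1,\dots,x_k)=\sigma\sqrt{1-\theta}\,\prod_{i=1}^kx_i+\sum_{i=1}^kg(x_i)\prod_{j\ne i}x_j. \tag{A2}
$$
This kernel is canonical, and its $k+1$ terms are orthogonal. Hence $\int f^2d\mu^k\le\sigma^2(1-\theta)+k\kappa=\sigma^2$. For $\sigma\le1/2$ we also have $|f|\le1$.

Put $d\nu=(1+ax+bg(x))\,d\mu$. Here $a\le\sqrt{2\rho}$ and $\kappa b\le\sqrt{2\kappa\rho}+\rho/3=o(\sqrt\rho)$. Therefore $\nu$ is eventually a probability measure, and
$$
H(\nu|\mu)\le\kappa\psi(b)+\frac{a^2}2+o(\rho)\le(1+o(1))\rho.
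$$
Since $\int x\,d\nu=a(1-\kappa)$ and $\int g\,d\nu=b\kappa/(1-\kappa)$,
$$
\int f\,d\nu^k\ge(1-\kappa)^k\sigma^{k+1}\alpha^{k-1}\big(\alpha\sqrt{1-\theta}+\theta b\big).
$$
Together with (3.6) this gives the lower bound.

If $\sigma$ is bounded away from zero, then $\rho/\sigma^2\to0$. In this case the kernel $\sigma x_1\cdots x_k$ of symmetric signs gives $V\ge(1-o(1))\sigma(2\rho)^{k/2}$, and by (A1) this suffices. ∎
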